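\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\ka}{\kappa}
\newcommand{\vk}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bra}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fifth-order mKdV at the sharp regularity]{Sharp unconditional well-posedness for the periodic fifth-order modified KdV equation and its hierarchy}
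\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic fifth-order modified Korteweg--de Vries (mKdV) equation, focusing or defocusing. Kwak and Lee proved global well-posedness in $H^2(\T)$, and Kato and Tsugawa proved unconditional local well-posedness in $H^s(\T)$ for $s\ge\frac32$. We show that the equation is unconditionally globally well-posed in $H^s(\T)$ if and only if $s\ge1$. More generally, for every $m\ge2$, the equation of order $2m+1$ in the mKdV hierarchy has this property if and only if $s\ge m-1$.

The obstruction below the threshold is a drift of unbounded speed. For the fifth-order equation, no datum in $L^2(\T)\setminus H^1(\T)$ has a solution that is a limit of smooth solutions. Modulo translations, however, the flow is globally well-posed in $H^s(\T)$ for all $s\ge0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

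\subsection{Model description}
Let $\T=\R/2\pi\Z$. The fifth-order mKdV equation for a real function $u(t,x)$, $x\in\T$, is
\begin{equation}\label{eq:gen}
\pt u-\px^5u+c_1u\,\px u\,\px^2u+c_2u^2\px^3u+c_3(\px u)^3+c_4u^4\px u=0,
\end{equation}
where
\begin{equation}\label{eq:coef}
c_2=c_3=\tfrac14c_1,\qquad c_4=-\tfrac3{160}c_1^2 .
\end{equation}
We leave aside the linear case $c_1=0$. Multiplying $u$ by a constant, we may take $c_1=40\sigma$, with $\sigma=1$ (defocusing) or $\sigma=-1$ (focusing). The equation then reads
\begin{equation}\label{eq:5}
\pt u=\px\big(\px^4u-10\sigma\px(u^2\px u)+10\sigma u(\px u)^2+6u^5\big).
\end{equation}

This is the second member of the mKdV hierarchy, which is generated by the classical Riccati recursion
\begin{equation}\label{eq:rec}
w_1=u,\qquad w_{n+1}=-\px w_n-\sigma u\sum_{\substack{i+j=n\\ i,j\ge1}}w_iw_j,\qquad
\cH_m(u):=\frac{(-1)^m}2\int_\T u\,w_{2m+1}\,dx .
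\end{equation}
The first Hamiltonians are
\[
\cH_0=\int\tfrac12u^2,\qquad \cH_1=\int\tfrac12u_x^2+\tfrac\sigma2u^4,\qquad \cH_2=\int\tfrac12u_{xx}^2+5\sigma u^2u_x^2+u^6 .
\]
The equation of order $2m+1$ is
\begin{equation}\label{eq:m}
\pt u=X_m(u):=\px\nabla\cH_m(u),\qquad u(0)=u_0,
\end{equation}
where $\nabla$ is the $L^2$ gradient. The case $m=2$ is \eqref{eq:5}.

\subsection{Main theorems}
For $m\ge2$, the vector field $X_m$ maps $H^{m-1}(\T)$ continuously into $H^{-m-2}(\T)$ and is bounded on bounded sets; see Lemma \ref{lem:structure}. Hence no auxiliary space is needed to define solutions at this regularity.

\begin{defn}\label{def:sol}
A solution of \eqref{eq:m} on an interval $I\ni0$ is a function $u\in L^\infty(I;H^{m-1}(\T))$ that satisfies the equation in the sense of distributions. We always take its representative that is Lipschitz in time with values in $H^{-m-2}(\T)$. This gives a meaning to $u(0)=u_0$, and the $H^{m-1}$ bound then holds for every $t\in I$.
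\end{defn}

\begin{thm}\label{thm:main}
Let $m\ge2$, $\sigma=\pm1$, $s\ge m-1$ and $u_0\in H^s(\T)$.
\begin{enumerate}
\item \emph{(Existence)} Equation \eqref{eq:m} has a solution $t\mapsto S(t)u_0$ in $C(\R;H^s(\T))$. It conserves $\cH_j$ for $0\le j\le s$, its orbit is precompact in $H^s(\T)$, and $\sup_t\norm{S(t)u_0}_{H^s}\le C(\norm{u_0}_{H^s})$.
\item \emph{(Unconditional uniqueness)} Every solution in $L^\infty(I;H^{m-1}(\T))$ with datum $u_0$ coincides with $S(t)u_0$ on $I$.
\item \emph{(Continuous dependence)} The map $(t,u_0)\mapsto S(t)u_0$ is continuous from $\R\times H^s(\T)$ to $H^s(\T)$.
\end{enumerate}
\end{thm}

The range of $s$ cannot be enlarged, even for short times or small data.

\begin{thm}\label{thm:ill}
Let $m\ge2$, $\sigma=\pm1$ and $s<m-1$.
\begin{enumerate}
\item Suppose that $u_{0,n}\rightharpoonup u_0$ in $H^{m-1}(\T)$ and $\frac1{2\pi}\norm{\px^{m-1}(u_{0,n}-u_0)}_{L^2}^2\to d$. Then, for every $T>0$,
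\[
S(t)u_{0,n}\longrightarrow\big(S(t)u_0\big)\big(\,\cdot+(4m+2)\sigma d\,t\big)\quad\text{in }C([-T,T];H^s(\T)).
\]
\item For all $u_0\in H^s(\T)$ and $\tau\in\T$, there are smooth data $u_{0,n}\to u_0$ in $H^s(\T)$ and positive times $t_n\to0$ such that $S(t_n)u_{0,n}\to u_0(\cdot+\tau)$ in $H^s(\T)$.
\end{enumerate}
In particular, for any $T>0$ and $s'\in\R$, the solution map on smooth data has no extension $H^s(\T)\to C([0,T];H^{s'}(\T))$ that is continuous at a non-constant datum.
\end{thm}

\begin{cor}\label{cor:iff}
For every $c_1\ne0$, equation \eqref{eq:gen} with \eqref{eq:coef} is unconditionally globally well-posed in $H^s(\T)$ if and only if $s\ge1$.
\end{cor}

For the fifth-order equation we can also describe the range $0\le s<1$. Let $H^s/\T$ be the space of translation classes $[u]$, with the complete metric $\dist_s(u,v)=\min_{\tau\in\T}\norm{u-v(\cdot+\tau)}_{H^s}$.

\begin{thm}\label{thm:low}
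Let $m=2$ and $\sigma=\pm1$.
\begin{enumerate}
\item \emph{(Well-posedness modulo translations)} For every $s\ge0$, the map $(t,[u_0])\mapsto[S(t)u_0]$ on smooth data extends uniquely to a jointly continuous flow $\R\times H^s/\T\to H^s/\T$.
\item \emph{(Non-existence)} Let $u_0\in L^2(\T)\setminus H^1(\T)$, and let $u_{0,n}$ be any smooth functions converging to $u_0$ in $L^2(\T)$. For any $T>0$ and $s'\in\R$, no subsequence of $S(t)u_{0,n}$ converges in $C([0,T];H^{s'}(\T))$.
\end{enumerate}
\end{thm}

\begin{rem}
The proofs use complete integrability, and say nothing about \eqref{eq:gen} when \eqref{eq:coef} fails. We also do not decide whether the condition $s\ge0$ in Theorem \ref{thm:low} (1) is optimal.
\end{rem}

\subsection{About literature}
On the line, Kwon \cite{Kwon} proved local well-posedness of the fifth-order mKdV equation for $s\ge\frac34$, and Gr\"unrock \cite{Gr} treated the hierarchy. These results rely on local smoothing, which is absent on $\T$.

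On $\T$, Kwak \cite{Kwak} obtained local well-posedness for $s>2$ by the short-time Fourier restriction method. Kwak and Lee \cite{KL} reached $s\ge2$ and deduced global well-posedness in $H^2(\T)$. Their uniqueness holds in a short-time space, and their continuity statement is on level sets of $\cH_0$ and $\cH_1$. To our knowledge, the best previous result is that of Kato and Tsugawa \cite{KT}. Using normal forms, they proved unconditional local well-posedness for $s\ge\frac32$ and global well-posedness for $s=2$, and they also allowed non-integrable coefficients. They observed that \eqref{eq:5} makes sense for $s\ge1$ and conjectured that $\frac32$ can be lowered. Corollary \ref{cor:iff} confirms this in the integrable case, with the optimal exponent and globally in time. For higher-order equations of KdV type on $\T$ at high regularity, see Kenig and Pilod \cite{KP}.

Kappeler and Molnar \cite{KM} used Birkhoff coordinates to extend the real periodic fifth-order KdV flow continuously to $L^2(\T)$. They also showed that its frequencies, after one divergent term is removed, extend to $H^s(\T)$ for $s>-1$. Through the Miura map, this predicts the threshold $s=1$ for the defocusing equation \eqref{eq:5}, and also the picture in Theorem \ref{thm:low} for $\sigma=1$ and $s>0$. That theory does not cover the complex potentials produced by the focusing equation. Its solutions are limits of smooth ones, so it does not address uniqueness of distributional solutions either.

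We build on the method of commuting flows of Killip and Vi\c san \cite{KV}. It was applied to the fifth-order KdV equation on $\R$ in \cite{BKV}, to NLS and mKdV on $\R$ in \cite{HKV}, and to mKdV on $\T$ by Forlano \cite{Fo}. The identities of Lemma \ref{lem:riccati} are a form of the Green function identities in \cite{HKV}. The derivation of Sobolev bounds from a generating functional follows \cite{KVZ}. Integrability was used to prove uniqueness of weak solutions on the line by Klaus, Koch and Liu \cite{KKL}, in a class with local smoothing, and by Ouyang \cite{Ou} for Green solutions of KdV and mKdV. Ill-posedness through weak limits goes back, for periodic mKdV, to Molinet \cite{Mo}. Non-existence caused by an infinite phase appears in Guo and Oh \cite{GO} and Chapouto \cite{Ch}.

\subsection{Idea of proofs}
We approximate $\cH_m$ by commuting Hamiltonians $K_\ka$ whose flows $\Phi_\ka$ solve ordinary differential equations in $H^s$. The nonlinear part of $K_\ka$ is bounded, uniformly in $\ka$, on complex balls of $H^{m-1}$. Cauchy's estimates then give the convergence of the vector fields, and with it existence and continuity.

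For uniqueness, we compare an arbitrary solution $u$ with $\Phi_\ka$ by differentiating $\Phi_\ka(T-t)P_{\le N}u(t)$. The truncation error tends to zero in $H^{-m}$. On the other hand, the linearization of $\Phi_\ka$ at an $H^{m-1}$ function is bounded on $H^{-m}$, because the Hessian of $K_\ka$ is smoothing and symmetric. These two exponents match at the endpoint, and no space-time estimate is needed.

For Theorem \ref{thm:ill}, a virial identity shows that the energy lost in a weak limit is equidistributed in $x$. It therefore acts on the limit as a drift.

For Theorem \ref{thm:low}, we use the conserved densities $1/g_\vk$, where $g_\vk$ is a diagonal Green function. Each density is transported by a velocity that is too singular to be defined in $L^2$. The difference of two such velocities is two derivatives smoother. We therefore use the primitive of one density as the space variable, which is a reciprocal transformation in the classical sense. The only information lost is a translation.

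\subsection*{Organization}
Section \ref{sec:prelim} introduces the generating functional. Section \ref{sec:est} contains the nonlinear and energy estimates and constructs the flows $\Phi_\ka$. Theorems \ref{thm:main}, \ref{thm:ill} and \ref{thm:low} are proved in Sections \ref{sec:wp}, \ref{sec:ill} and \ref{sec:low}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $H^s$ for the real space $H^s(\T)$ and $H^s_\C$ for its complexification. A prime denotes $\px$. The pairing $\bra{f,g}=\int_\T fg\,dx$ is bilinear, and $\wh f(\xi)=\frac1{2\pi}\int_\T fe^{-i\xi x}dx$. The operators $P_{\le N}$ and $P_{>N}$ are the sharp Fourier projections. We set $B_R=\{u\in L^2:\norm u_{L^2}<R\}$.

For $\ka\ge1$, let $\Lambda=(\ka+\px)^{-1}$ and $\Lambda^*=(\ka-\px)^{-1}$. The kernel of $\Lambda$ is $e^{-\ka x}/(1-e^{-2\pi\ka})$ on $[0,2\pi)$. Hence both operators satisfy
\begin{equation}\label{eq:Lambda}
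\norm{\Lambda f}_{L^p}\le\ka^{-1}\norm f_{L^p},\qquad \norm{\Lambda f}_{L^\infty}\les\ka^{-1/2}\norm f_{L^2}.
\end{equation}

\subsection{Reformulation of the main equations}
By \eqref{eq:rec}, $w=\sum_{n\ge1}w_n\ka^{-n}$ is the unique formal solution of
\begin{equation}\label{eq:ric}
w'+\ka w=u(1-\sigma w^2),\qquad\text{that is,}\qquad w=\Lambda u-\sigma\Lambda(uw^2),
\end{equation}
where $\Lambda$ is expanded as $\sum_{j\ge0}(-\px)^j\ka^{-j-1}$. The series $\wt w(\ka)=-w(-\ka)$ solves $-\wt w'+\ka\wt w=u(1-\sigma\wt w^2)$. Hence $u(\wt w-w)=\sigma\px\log(1+\sigma w\wt w)$, and so $\int uw_{2n}=0$ for all $n$. Thus, as formal series,
\begin{equation}\label{eq:formal}
\frac1{2\ka}\int uw\,dx=\sum_{j\ge0}(-1)^j\ka^{-2j-2}\cH_j(u).
\end{equation}
The quadratic part of $\cH_m$ is $\frac12\int(\px^mu)^2$. Let $V_m$ be the remaining part, so that
\[
X_m(u)=(-1)^m\px^{2m+1}u+\px\nabla V_m(u).
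\]

\begin{lem}\label{lem:structure}
Let $m\ge2$ and $k=m-1$. Then
\[
V_m(u)=(2m+1)\sigma\int u^2(\px^ku)^2\,dx+W_m(u),
\]
where $W_m$ is a finite linear combination of terms $\int\prod_i\px^{j_i}u$ in which every $j_i\le k$ and at most one $j_i$ equals $k$. In particular, $V_m$ is a continuous polynomial on $H^k_\C$, and $\nabla V_m:H^k\to H^{-k}$ is continuous and bounded on bounded sets.
\end{lem}

\begin{proof}
By induction, a monomial of degree $2\ell$ in $uw_{2m+1}$ carries $2m+2-2\ell$ derivatives. For $\ell\ge2$ this number is at most $2k$. After integration by parts, no factor carries more than $k$ derivatives. The only such monomial with two factors of order $k$ is $u^2(\px^ku)^2$.

To find its coefficient, put $u=1+f$ in the quartic part of $V_m$ and keep the terms quadratic in $f$. The quartic monomials in $W_m$ have at least three differentiated factors, so they do not contribute. The quartic part of \eqref{eq:formal} is $-\frac\sigma{2\ka}\int u\,(\Lambda^*u)(\Lambda u)^2$, and its part quadratic in $f$ is
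\[
-2\pi\sigma\sum_\xi\frac{3\ka^2+\xi^2}{\ka^2(\ka^2+\xi^2)^2}|\wh f(\xi)|^2
=-\sigma\sum_{j\ge0}(-1)^j(2j+3)\ka^{-2j-4}\norm{\px^jf}_{L^2}^2 .
\]
The term $j=k$ gives the coefficient $(2m+1)\sigma$. The last assertion follows from the embedding $H^1\subset L^\infty$.
\end{proof}

\subsection{The generating functional}
We now solve \eqref{eq:ric} for large $\ka$.

\begin{lem}\label{lem:riccati}
There is an absolute constant $C_0$ such that the following holds for $R>0$ and $\ka\ge\ka_0(R):=C_0(1+R)^2$. If $u\in L^2_\C$ and $\norm u_{L^2}<2R$, then \eqref{eq:ric} has a unique periodic solution with $\norm w_{L^\infty}\le\frac1{10}$, and
\[
-b'+\ka b=u(1-2\sigma wb)
\]
has a unique bounded periodic solution $b$. Define
\[
\gamma=1-2\sigma wb,\qquad a=w(1-\sigma wb),\qquad r=\frac{a+b}{2\ka},\qquad A(\ka;u)=\frac1{2\ka}\int uw\,dx .
\]
\begin{enumerate}
\item For $z\in\{w,a,b\}$, we have $\ka^{1/2}\norm z_{L^\infty}+\ka\norm z_{L^2}\les\norm u_{L^2}$.
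\item For $s\ge0$, the maps $u\mapsto w,\gamma,r,r'$ are holomorphic from $\{u\in H^s_\C:\norm u_{L^2}<2R\}$ to $H^{s+1}_\C$, and are bounded on bounded sets. They are real for real $u$.
\item We have $\nabla A=r$, $r'=\frac12(b-a)$, and
\begin{equation}\label{eq:ids}
\ka^2r-r''=u\gamma,\qquad\gamma'=-4\sigma ur',\qquad\gamma^2=1-4\sigma\big(\ka^2r^2-(r')^2\big).
\end{equation}
\item Indicating the parameter by a subscript, we have $\bra{r_\ka,r_\vk'}=0$ for all $\ka,\vk\ge\ka_0(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Lambda}, the equations $w=\Lambda(u-\sigma uw^2)$ and $b=\Lambda^*(u-2\sigma uwb)$ are contractions in $L^\infty$ when $C_0$ is large. This gives existence, uniqueness, (1), and holomorphic dependence with values in $L^\infty$. The same equations then give values in $H^1_\C$. Since $H^s\cdot H^{\max(s,1)}\subset H^s$, they yield the regularity in (2) for $w,b,\gamma,a,r$ by induction on the integer part of $s$. The statement for $r'$ will follow from (3).

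The equations for $w$ and $b$ give $(wb)'=u(b-a)$. It follows that
\[
\gamma'=2\sigma u(a-b),\qquad a'+\ka a=u\gamma,\qquad -b'+\ka b=u\gamma .
\]
The definitions give $\gamma^2+4\sigma ab=1$. These relations imply $r'=\frac12(b-a)$ and \eqref{eq:ids}.

A variation $\dot u$ produces a variation $\dot w$ with $\dot w'+(\ka+2\sigma uw)\dot w=(1-\sigma w^2)\dot u$. Since $-b'+(\ka+2\sigma uw)b=u$, we have $\bra{u,\dot w}=\bra{b(1-\sigma w^2),\dot u}$. Therefore $2\ka\nabla A=w+b(1-\sigma w^2)=a+b$.

Finally, \eqref{eq:ids} gives
\[
\ka^2\bra{r_\ka,r_\vk'}=\bra{r_\ka'',r_\vk'}-\tfrac\sigma4\bra{\gamma_\ka,\gamma_\vk'}.
\]
All three pairings change sign when $\ka$ and $\vk$ are exchanged. Hence $(\ka^2-\vk^2)\bra{r_\ka,r_\vk'}=0$, which proves (4) for $\ka\neq\vk$. The case $\ka=\vk$ is clear.
\end{proof}

\section{Nonlinear and energy estimates}\label{sec:est}

\subsection{Nonlinear estimates}
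For $m\ge0$, put
\[
E_m(\ka;u)=(-1)^m\ka^{2m+2}\Big(A(\ka;u)-\sum_{0\le j<m}(-1)^j\ka^{-2j-2}\cH_j(u)\Big).
\]
Separating the quadratic part, we define $\cR_m$ by
\begin{equation}\label{eq:Em}
E_m(\ka;u)=\pi\sum_{\xi\in\Z}\frac{\ka^2\xi^{2m}}{\ka^2+\xi^2}\,\wh u(\xi)\wh u(-\xi)+\cR_m(\ka;u).
\end{equation}

\begin{prop}\label{prop:remainder}
\begin{enumerate}
\item Let $m\ge1$, $k=\max(m-1,1)$ and $M>0$. For all large $\ka$, the functions $\cR_m(\ka;\cdot)$ are holomorphic on the ball of radius $M$ in $H^k_\C$ and bounded there uniformly in $\ka$. They converge pointwise to $V_m$ as $\ka\to\infty$.
\item In the setting of Lemma \ref{lem:riccati}, $|\cR_1(\ka;u)|\les\min\big(\ka\norm u_{L^2}^4,\norm u_{L^4}^4\big)$.
\end{enumerate}
In particular, $E_j(\ka;u)\to\cH_j(u)$ for all $j\ge0$ and $u\in H^j$.
\end{prop}

\begin{proof}
(1) The holomorphic function $A(\ka;\cdot)$ is the sum of its homogeneous Taylor terms $A_\ell$, of degree $2\ell$. They are found by iterating \eqref{eq:ric}, and the terms of the iteration are counted by Catalan numbers. Thus $A_\ell$ is a sum of at most $4^\ell$ expressions
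\[
\pm\frac\pi{\ka^{2\ell}}\sum_{\xi_1+\dots+\xi_{2\ell}=0}F(1/\ka)\prod_{j=1}^{2\ell}\wh u(\xi_j),\qquad
F(z)=\prod_{e=1}^{2\ell-1}\frac1{1+i\eta_ez},
\]
where each $\eta_e$ is the sum of some of the $\xi_j$. Since $|F|\le1$ on $\R$ and $\norm{\wh u}_{\ell^1}\les\norm u_{H^1}$, we have $|A_\ell|\le(CM/\ka)^{2\ell}$. For $\ka\ge2CM$, the terms with $\ell\ge m+2$ therefore contribute $O(\ka^{-2})$ to $\cR_m$.

Let $2\le\ell\le m+1$ and $J=2m+2-2\ell$, so that $J\le2k$. For real $z$ we have $|F^{(J)}(z)|\les_m\max_j\bra{\xi_j}^J$. By Taylor's theorem,
\[
z^{-J}\Big(F(z)-\sum_{j<J}\frac{F^{(j)}(0)}{j!}z^j\Big)
\]
obeys the same bound, and it tends to $F^{(J)}(0)/J!$ as $z\to0$. Since the $\xi_j$ sum to zero, the two largest are comparable. Hence
\[
\sum_{\xi_1+\dots+\xi_{2\ell}=0}\max_j\bra{\xi_j}^J\prod_j|\wh u(\xi_j)|\les_m\norm u_{H^k}^2\norm{\wh u}_{\ell^1}^{2\ell-2}.
\]
For smooth $u$, the Taylor coefficients of $F$ reproduce the formal series \eqref{eq:formal}. By density the same holds on $H^k_\C$. So the Taylor polynomials removed above are exactly the non-quadratic terms subtracted in $E_m$, and the terms of order $J$ add up to $(-1)^mV_m$. This proves the uniform bound, and dominated convergence gives the limit.

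(2) We have $\cR_1=\frac12\sigma\ka^3\int(\Lambda^*u)\,u\,w^2$. The first bound follows from \eqref{eq:Lambda} and Lemma \ref{lem:riccati} (1). The second follows from $\norm w_{L^4}\les\ka^{-1}\norm u_{L^4}$, a consequence of \eqref{eq:ric} and \eqref{eq:Lambda}.

The last assertion follows from (1) for $j\ge1$. For $j=0$ it follows from (2) and $E_0=\cH_0-\ka^{-2}E_1$.
\end{proof}

\subsection{Energy estimates}
Fix $R>0$. We call $u,v\in B_R$ \emph{isospectral} if $A(\vk;u)=A(\vk;v)$ for all $\vk\ge\ka_0(R)$. For $Q\subset H^s\cap B_R$, let $Q^*$ be the set of all $v\in H^s\cap B_R$ that are isospectral to some element of $Q$.

\begin{prop}\label{prop:iso}
Let $s\ge0$. Isospectral elements of $H^s$ have the same values of $\cH_j$ for $j\le s$. If $Q$ is bounded in $H^s$, then so is $Q^*$. If $Q$ is precompact in $H^s$, then so is $Q^*$.
\end{prop}

\begin{proof}
The first assertion follows by induction on $j$ from $E_j\to\cH_j$.

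Write $s=k+\theta$ with $k$ an integer and $0\le\theta<1$, and let $Q$ be bounded in $H^s$. Then $Q^*$ is bounded in $H^j$ for each $j\le k$, by induction on $j$ and the equality of $\cH_j$. Here we use $\norm v_{L^4}^4\les\norm v_{L^2}^3\norm v_{H^1}$ for $j=1$ and Lemma \ref{lem:structure} for $j\ge2$.

Let $v\in Q^*$ be isospectral to $u\in Q$. Then $E_{k+1}(\ka;u)=E_{k+1}(\ka;v)$. By \eqref{eq:Em} and Proposition \ref{prop:remainder}, for all large $\ka$,
\begin{equation}\label{eq:tail}
\sum_\xi\frac{\xi^{2k+2}}{\ka^2+\xi^2}|\wh v(\xi)|^2\le\sum_\xi\frac{\xi^{2k+2}}{\ka^2+\xi^2}|\wh u(\xi)|^2+C\ka^{-\delta},
\end{equation}
uniformly in $u$ and $v$. We may take $\delta=2$ if $k\ge1$ or if $Q^*$ is bounded in $L^4$, and $\delta=1$ in any case.

Suppose that $2\theta<\delta$. If $\theta>0$, integrate \eqref{eq:tail} against $\ka^{2\theta-1}d\ka$ over $[N,\infty)$. If $\theta=0$, set $\ka=N$. For large $N$ we obtain
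\[
\norm{P_{>N}v}_{H^s}^2\les\sum_\xi\frac{\xi^{2k+2}}{(N^2+\xi^2)^{1-\theta}}|\wh u(\xi)|^2+CN^{2\theta-\delta}.
\]
The right side is bounded on $Q$. If $Q$ is precompact, it tends to zero uniformly on $Q$ as $N\to\infty$. This proves the proposition unless $\frac12\le s<1$. In that range, the case $s=\frac14$ shows that $Q^*$ is bounded in $H^{1/4}\subset L^4$. Hence $\delta=2$ is available and the same argument applies.
\end{proof}

\subsection{Regularized flows}
From now on $m\ge2$ is fixed and $X=X_m$. Let $\alpha_1,\dots,\alpha_{m+1}$ solve the Vandermonde system
\begin{equation}\label{eq:alpha}
\sum_j\alpha_j=1,\qquad\sum_j\alpha_jj^{2l}=0\quad(1\le l\le m).
\end{equation}
Define
\[
K_\ka(u)=(-1)^m\sum_{j=1}^{m+1}\alpha_j(j\ka)^{2m+2}A(j\ka;u),\qquad Y_\ka=\px\nabla K_\ka .
\]
By \eqref{eq:alpha}, we have $K_\ka=\sum_j\alpha_jE_m(j\ka;\cdot)$ on $H^{m-1}$.

\begin{lem}\label{lem:conv}
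On each bounded subset of $H^{m-1}$, the vector fields $Y_\ka$ are bounded in $H^{-m-3}$, uniformly for large $\ka$. Moreover, $Y_\ka\to X$ in $H^{-m-3}$, uniformly on precompact subsets of $H^{m-1}$.
\end{lem}

\begin{proof}
It suffices to consider $\px\nabla E_m(\ka;\cdot)$. The symbol of its linear part differs from that of $X$ by at most $|\xi|^{2m+2}/\ka$. So the linear parts converge in operator norm from $H^{m-1}$ to $H^{-m-3}$.

By Proposition \ref{prop:remainder} and Cauchy's estimates, the maps $\nabla\cR_m(\ka;\cdot):H^{m-1}\to H^{1-m}$ are bounded and Lipschitz on each ball, uniformly for large $\ka$. By Cauchy's formula and dominated convergence, $\nabla\cR_m(\ka;u)\rightharpoonup\nabla V_m(u)$ in $H^{1-m}$ for each $u$. This convergence is strong in $H^{-m}$, by compactness of the embedding. The uniform Lipschitz bound makes it uniform on precompact sets.
\end{proof}

\begin{lem}\label{lem:flows}
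Let $\ka,\ka'\ge\ka_0(R)$ and $s\ge0$.
\begin{enumerate}
\item The vector field $Y_\ka$ generates a smooth global flow $\Phi_\ka(t)$ on $H^s\cap B_R$. It preserves the mean, the $L^2$ norm and the isospectral classes. The flows $\Phi_\ka$ and $\Phi_{\ka'}$ commute.
\item For smooth $u\in B_R$ and smooth $e$, the differential $D\Phi_\ka(t)$ at $u$ satisfies
\begin{gather}
D\Phi_\ka(t)(u)\,X(u)=X(\Phi_\ka(t)u),\label{eq:push}\\
\norm{D\Phi_\ka(t)(u)\,e}_{H^{-m}}\le \exp(C|t|)\norm e_{H^{-m}},\label{eq:lin}
\end{gather}
where $C$ depends only on $m$, $\ka$, $R$ and a bound for $\norm u_{H^{m-1}}$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:riccati} (2) and Cauchy's estimates, $Y_\ka$ is smooth from $H^s\cap B_R$ to $H^s$. It is also bounded and Lipschitz on bounded sets, so a local flow exists. The mean is clearly conserved. The $L^2$ norm is conserved since $\int ur'=-\frac\sigma4\int\gamma'=0$, and $A(\vk;\cdot)$ is conserved by Lemma \ref{lem:riccati} (4). Proposition \ref{prop:iso} then bounds the $H^s$ norm, so the flow is global.

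Let $G=K_{\ka'}$. Then $\bra{\nabla K_\ka,\px\nabla G}=0$. Letting $\ka'\to\infty$ and using Lemma \ref{lem:conv}, we get the same identity for $G=\cH_m$ at smooth $u$. Differentiate it in a smooth direction and use the symmetry of the Hessians. This gives
\[
\nabla^2K_\ka\,\px\nabla G=\nabla^2G\,\px\nabla K_\ka .
\]
Hence $Y_\ka$ and $Y_{\ka'}$ have zero Lie bracket, and their flows commute. For $G=\cH_m$, the identity shows that $z(t)=X(\Phi_\ka(t)u)$ solves the linearized equation
\begin{equation}\label{eq:linearized}
\pt z=\px\nabla^2K_\ka(\Phi_\ka(t)u)\,z .
\end{equation}
This proves \eqref{eq:push}.

The orbit $\Phi_\ka(t)u$ is bounded in $H^{m-1}$ by Proposition \ref{prop:iso}. By Lemma \ref{lem:riccati} (2) and Cauchy's estimates, $\nabla^2K_\ka$ is uniformly bounded along it as an operator $H^{m-1}\to H^m$. Being symmetric, it is also bounded $H^{-m}\to H^{1-m}$. Thus the operator in \eqref{eq:linearized} is bounded on $H^{-m}$, and Gronwall's inequality gives \eqref{eq:lin}.
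\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:wp}

\subsection{Existence and continuous dependence}
Let $Q\subset H^s$ be compact, and choose $R$ with $Q\subset B_R$. Let $u_0\in Q$ and $t\in\R$. Since the flows commute, the curve
\begin{equation}\label{eq:U}
U(t')=\Phi_{\ka'}(t')\Phi_\ka(t-t')u_0
\end{equation}
solves $\partial_{t'}U=(Y_{\ka'}-Y_\ka)(U)$. It stays in $Q^*$ and joins $\Phi_\ka(t)u_0$ to $\Phi_{\ka'}(t)u_0$. Therefore
\[
\norm{\Phi_{\ka'}(t)u_0-\Phi_\ka(t)u_0}_{H^{-m-3}}\le|t|\sup_{v\in Q^*}\norm{Y_{\ka'}(v)-Y_\ka(v)}_{H^{-m-3}} .
\]
The supremum tends to zero as $\ka,\ka'\to\infty$, by Proposition \ref{prop:iso} and Lemma \ref{lem:conv}. On the compact closure of $Q^*$, the $H^{-m-3}$ and $H^s$ metrics are uniformly equivalent. Hence the limit
\begin{equation}\label{eq:S}
S(t)u_0:=\lim_{\ka\to\infty}\Phi_\ka(t)u_0
\end{equation}
exists in $H^s$, uniformly on $[-T,T]\times Q$ for each $T$.

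Thus $S$ is continuous on each set $[-T,T]\times Q$. A convergent sequence together with its limit is compact, so $S$ is continuous on $\R\times H^s$. By Lemma \ref{lem:conv}, we may pass to the limit in the integral equation for $\Phi_\ka$, and so $S(t)u_0$ solves \eqref{eq:m}. Finally, $S(t)u_0$ is isospectral to $u_0$, and Proposition \ref{prop:iso} gives the remaining claims in (1).

\subsection{Unconditional uniqueness}
Let $u\in L^\infty([0,T];H^{m-1})$ be any solution; negative times are treated in the same way. Choose $R>\sup_t\norm{u(t)}_{L^2}$ and a large $\ka$. The function $u_N=P_{\le N}u$ is Lipschitz in time with values in a space of trigonometric polynomials. For almost every $t$,
\[
\pt u_N=X(u_N)+e_N,\qquad e_N=\px\big(P_{\le N}\nabla V_m(u)-\nabla V_m(u_N)\big).
\]
By Lemma \ref{lem:structure}, $\norm{e_N(t)}_{H^{-m}}$ is bounded uniformly in $N$ and $t$, and it tends to zero for each $t$.

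Put $U_N(t)=\Phi_\ka(T-t)u_N(t)$. By the chain rule and \eqref{eq:push},
\[
\pt U_N=(X-Y_\ka)(U_N)+D\Phi_\ka(T-t)(u_N)\,e_N .
\]
Integrate over $[0,T]$, and let $N\to\infty$ with $\ka$ fixed. By \eqref{eq:lin} and dominated convergence, the integral of the last term tends to zero in $H^{-m}$. Moreover, $U_N(t)\to\Phi_\ka(T-t)u(t)$ in $H^{m-1}$, boundedly and for each $t$. We obtain the identity
\begin{equation}\label{eq:key}
u(T)-\Phi_\ka(T)u_0=\int_0^T(X-Y_\ka)\big(\Phi_\ka(T-t)u(t)\big)\,dt\qquad\text{in }H^{-m-3}.
\end{equation}

Now let $\ka\to\infty$. By Proposition \ref{prop:iso}, the points $\Phi_\ka(T-t)u(t)$ lie in one bounded subset of $H^{m-1}$. For each fixed $t$, they lie in the precompact set $\{u(t)\}^*$. By Lemma \ref{lem:conv} and dominated convergence, the right side of \eqref{eq:key} tends to zero. Hence $u(T)=S(T)u_0$ by \eqref{eq:S}. The same argument applies at every earlier time, which completes the proof. \qed

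\section{Proof of Theorem \ref{thm:ill}}\label{sec:ill}

Let $k=m-1$ and $c=(2m+1)\sigma$. We begin with a high-frequency form of Kato's smoothing identity \cite{Ka}. On the torus it yields equidistribution rather than smoothing.

\begin{lem}\label{lem:virial}
Let $u(t)=S(t)u_0$ with $\norm{u_0}_{H^k}\le M$, and let $\phi\in C^\infty([-T,T]\times\T)$. Then, for $N\ge1$,
\[
\Big|\int_{-T}^T\!\int_\T\phi_x\,(P_{>N}\px^ku)^2\,dx\,dt\Big|\le\frac{C(M,T,\phi)}N .
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm:main}, we may assume that $u$ is smooth. The function $h=\px^{-1}P_{>N}u$ satisfies
\[
\pt h=(-1)^m\px^{2m+1}h+P_{>N}\nabla V_m(u),\qquad\norm h_{H^m}\les_M1,\qquad\norm h_{H^k}\les_MN^{-1}.
\]
Integration by parts gives
\[
(-1)^m\int\phi h\,\px^{2m+1}h=\int\px^m(\phi h)\,\px^{m+1}h=-\big(m+\tfrac12\big)\int\phi_x(\px^mh)^2+O\big(\norm h_{H^k}\norm h_{H^m}\big).
\]
By Lemma \ref{lem:structure}, $|\bra{\nabla V_m(u),P_{>N}(\phi h)}|\les\norm h_{H^k}$. The claim follows on integrating $\frac d{dt}\int\phi h^2$ over $[-T,T]$.
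\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
(1) The solutions $u_n=S(t)u_{0,n}$ are bounded in $L^\infty_tH^k$, and their time derivatives are bounded in $L^\infty_tH^{-m-2}$. It suffices to identify the limit along subsequences. So we may assume that $u_n\to v$ in $C([-T,T];H^s)$ for all $s<k$, and that $u_n(t)\rightharpoonup v(t)$ in $H^k$ for every $t$. We may also assume that
\[
\big(\px^k(u_n-v)\big)^2\,dx\,dt\rightharpoonup\mu
\]
as measures on $[-T,T]\times\T$.

For fixed $N$, we then have $(P_{>N}\px^ku_n)^2\rightharpoonup(P_{>N}\px^kv)^2+\mu$. Letting $n\to\infty$ and then $N\to\infty$ in Lemma \ref{lem:virial}, we find that $\px\mu=0$. In view of the $L^\infty_tH^k$ bound, $\mu=\delta(t)\,dx\,dt$ with $\delta\in L^\infty$.

For a test function $\psi$, Lemma \ref{lem:structure} gives
\[
\bra{\nabla V_m(u_n),\psi}=2c\int\psi\,u_n(\px^ku_n)^2+2c\int u_n^2\,\px^ku_n\,\px^k\psi+\bra{\nabla W_m(u_n),\psi}.
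\]
The derivatives of $u_n$ of order less than $k$ converge uniformly. In the last two terms, each monomial contains at most one factor $\px^ku_n$, so these terms converge to the corresponding expressions in $v$. The first term produces the additional contribution $2c\int\psi v\,d\mu$ after integration in time. Hence
\[
\pt v=X(v)+2c\,\delta(t)\,\px v,\qquad v(0)=u_0 .
\]
Thus $v(t,x-2c\int_0^t\delta)$ solves \eqref{eq:m} in $L^\infty_tH^k$. By Theorem \ref{thm:main} (2), it equals $S(t)u_0$. In particular, $\cH_k(v(t))$ is constant.

The functional $V_k$ is continuous on $H^{k-1/4}$. So, for each $t$,
\[
\cH_k(u_n(t))-\cH_k(v(t))=\tfrac12\norm{\px^k(u_n-v)(t)}_{L^2}^2+o(1).
\]
The left side is independent of $t$, and at $t=0$ it tends to $\pi d$. Therefore $\delta(t)=d$ almost everywhere, which proves (1).

(2) Choose smooth $f_n\to u_0$ in $H^s$. Choose $0<t_n<1/n$ with $\norm{S(t_n)f_n-f_n}_{H^s}<1/n$, and $d_n\ge0$ with $2cd_nt_n\equiv\tau\pmod{2\pi}$. Put
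\[
u_{0,n}=f_n+\sqrt{2d_n}\,N_n^{-k}\cos(N_nx).
\]
If $N_n$ is large enough, then $\norm{u_{0,n}-f_n}_{H^s}<1/n$. By (1), we can also ensure that $S(t_n)u_{0,n}$ is within $1/n$ of $(S(t_n)f_n)(\cdot+\tau)$ in $H^s$. This proves (2).

If $u_0$ is not constant, choose $\tau$ with $u_0(\cdot+\tau)\ne u_0$. Convergence of the solutions in $C([0,T];H^{s'})$ would force $S(t_n)u_{0,n}\to u_0$ as distributions, a contradiction.
\end{proof}

Corollary \ref{cor:iff} is the case $m=2$ of Theorems \ref{thm:main} and \ref{thm:ill}.

\section{Proof of Theorem \ref{thm:low}}\label{sec:low}

In this section $m=2$, $u\in B_R$ is real, and all spectral parameters are at least $\ka_0(R)$. Let $\ep=1$ if $\sigma=1$ and $\ep=i$ if $\sigma=-1$. Define
\[
q=\sigma u^2-\ep u',\qquad g_\ka=\gamma_\ka+2\ep r_\ka',\qquad\rho_\ka=1/g_\ka .
\]
Thus $q$ is the Miura transform of $u$, and it is complex in the focusing case. By Lemma \ref{lem:riccati} (1), $\norm{g_\ka-1}_{L^\infty}\les R\ka^{-1/2}$. Enlarging $C_0$, we may assume that this norm is at most $\frac14$. Then $u\mapsto\rho_\ka$ is continuous and bounded from $B_R$ to $H^1_\C$.

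\subsection{Conserved densities}

\begin{lem}\label{lem:g}
\begin{enumerate}
\item As $\ka\to\infty$, we have $\ka^2(g_\ka-1)\to-2q$ in $H^{-1}_\C$, uniformly on subsets of $B_R$ that are precompact in $L^2$.
\item If $u_1,u_2\in B_R$ have the same mean and the same $\rho_\vk$ for all $\vk\ge\ka_0(R)$, then $u_1=u_2$.
\item For smooth $u$, the function $g=g_\ka$ satisfies
\begin{gather}
g'=2\ep(\ka^2r-ug),\label{eq:g1}\\
2gg''-(g')^2+\ka^2=(4q+\ka^2)g^2,\qquad g'''=(4q+\ka^2)g'+2q'g.\label{eq:g2}
\end{gather}
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the integral equations for $w$ and $b$ and Lemma \ref{lem:riccati} (1), each of $\ka w$, $\ka a$, $\ka b$ tends to $u$ in $L^2$, uniformly on precompact sets. Hence $\ka^2r\to u$ in $L^2$, and $\ka^2(\gamma-1)\to-2\sigma u^2$ in $L^1\subset H^{-1}$.

(2) By (1), $u_1$ and $u_2$ have the same $q$. So $z=u_1-u_2$ solves $\ep z'=\sigma(u_1+u_2)z$ and is absolutely continuous. It is real with mean zero, so it vanishes at some point. By uniqueness for this linear equation, it vanishes everywhere.

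(3) Equation \eqref{eq:g1} follows from \eqref{eq:ids}. It implies
\[
2gg''-(g')^2=4qg^2+4\ep\ka^2r'g-4\sigma\ka^4r^2 .
\]
The last identity in \eqref{eq:ids} reads $-4\sigma\ka^2r^2=g^2-4\ep r'g-1$. This gives the first identity in \eqref{eq:g2}, and differentiation gives the second.
\end{proof}

The next lemma contains the local conservation laws of \cite{KV,BKV}. We prove them here because $q$ may be complex. A dot denotes the derivative at a smooth $u$ in a smooth real direction $\dot u$.

\begin{lem}\label{lem:transport}
The identity $\dot\rho_\vk=(f\rho_\vk)'$ holds in each of the following cases:
\begin{enumerate}
\item $\dot u=r_\ka'$ and $f=g_\ka/(\ka^2-\vk^2)$, where $\ka\ne\vk$;
\item $\dot u=X_2(u)$ and $f=\vk^4-2\vk^2q-2q''+6q^2$.
\end{enumerate}
If $\sigma=-1$ and $\theta_\vk:=-\vk^{-1}\arctan(2\vk r_\vk)$, then $\operatorname{Im}\rho_\vk=\theta_\vk'$. In case \textup{(1)} we also have $\operatorname{Im}(f\rho_\vk)=\dot\theta_\vk$.
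\end{lem}

\begin{proof}
Write $g=g_\vk$ and $p=4q+\vk^2$. We first check that, in both cases,
\begin{equation}\label{eq:cond}
\dot p=fp'+2f'p-2f'''.
\end{equation}
In case (1), \eqref{eq:ids} gives $\dot q=2\sigma ur_\ka'-\ep r_\ka''=-\frac12g_\ka'$, and \eqref{eq:cond} follows from the second identity in \eqref{eq:g2}. In case (2), the classical Miura identity states that
\[
\dot q=\px^5q-10qq'''-20q'q''+30q^2q',
\]
and \eqref{eq:cond} follows by substitution.

Put $L=(g\px)^2-\vk^2$. Varying the first identity in \eqref{eq:g2}, we obtain $2L(\dot g/g)=g^2\dot p$. A direct computation using both identities in \eqref{eq:g2} gives
\[
2L\big(fg'/g-f'\big)=g^2\big(fp'+2f'p-2f'''\big).
\]
The kernel of $L$ is spanned by $\exp(\pm\vk\int_0^x\rho_\vk)$. Since $\operatorname{Re}\rho_\vk>0$, it contains no nonzero periodic function. Hence $\dot g=fg'-f'g$, which is the identity $\dot\rho_\vk=(f\rho_\vk)'$.

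Now let $\sigma=-1$. By \eqref{eq:ids}, $|g|^2=1+4\vk^2r_\vk^2$. Hence $\operatorname{Im}\rho_\vk=-2r_\vk'/|g|^2=\theta_\vk'$. In case (1), \eqref{eq:g1} gives
\[
\dot g=\frac{2\ep(\vk^2g_\ka r_\vk-\ka^2r_\ka g)}{\ka^2-\vk^2},\qquad \vk^2\dot r_\vk=\frac{\dot g'}{2\ep}+u\dot g+r_\ka'g .
\]
Substituting the first formula into the second and using \eqref{eq:g1} again, we find
\[
\dot r_\vk=\frac{g_\ka r_\vk'-r_\ka'g_\vk}{\ka^2-\vk^2}=\frac{\gamma_\ka r_\vk'-r_\ka'\gamma_\vk}{\ka^2-\vk^2}.
\]
Therefore $\operatorname{Im}(f\rho_\vk)=\operatorname{Im}(f\bar g)/|g|^2=-2\dot r_\vk/|g|^2=\dot\theta_\vk$.
\end{proof}

\subsection{Well-posedness modulo translations}
Let $s\ge0$, and let $Q$ be a set of smooth functions that is precompact in $H^s$. Choose $R>\sup_Q\norm u_{L^2}$. We claim that, for every $T>0$,
\begin{equation}\label{eq:cauchy}
\lim_{\ka,\ka'\to\infty}\ \sup_{u_0\in Q,\ |t|\le T}\dist_s\big(\Phi_\ka(t)u_0,\Phi_{\ka'}(t)u_0\big)=0 .
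\end{equation}

Take any sequences $\ka_\nu,\ka_\nu'\to\infty$, $|t_\nu|\le T$ and $u_{0,\nu}\in Q$. Let $U_\nu$ be the corresponding smooth curves \eqref{eq:U}, which lie in $Q^*$. By Proposition \ref{prop:iso}, we may assume that $U_\nu(0)\to U$ and $U_\nu(t_\nu)\to\wt U$ in $H^s$. It suffices to show that $\wt U$ is a translate of $U$. We often omit the index $\nu$ below.

\medskip\noindent
\textbf{Step 1: the difference of two velocities.}
Fix $\vk$. By Lemma \ref{lem:transport} and linearity, along $U_\nu$ we have
\[
\pt\rho_\vk=\px(f_\vk\rho_\vk),\qquad f_\vk=f_\vk^{\ka'}-f_\vk^\ka,\qquad f_\vk^\ka=\sum_{j=1}^3\alpha_j\frac{(j\ka)^6g_{j\ka}}{(j\ka)^2-\vk^2}.
\]
Fix a second parameter $\la$. As $\ka\to\infty$,
\[
f^\ka_\la-f^\ka_\vk=(\la^2-\vk^2)\sum_{j=1}^3\alpha_j\big((j\ka)^2+\la^2+\vk^2+O(\ka^{-2})\big)g_{j\ka}.
\]
By \eqref{eq:alpha} and Lemma \ref{lem:g} (1), this tends to $(\la^2-\vk^2)(\la^2+\vk^2-2q)$ in $H^{-1}_\C$, uniformly on $Q^*$. The limit cancels in the difference defining $f$, so
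\begin{equation}\label{eq:small}
\sup_t\norm{f_\la-f_\vk}_{H^{-1}}\to0\qquad\text{as }\nu\to\infty .
\end{equation}

\medskip\noindent
\textbf{Step 2: the reciprocal coordinate.}
The mean $\omega$ of $\rho_\la$ is independent of $t$. It is real by Lemma \ref{lem:transport}, and $|\omega-1|\les_R\la^{-1/2}$. Define $y(t,x)$ on $\R^2$ by
\[
y_x=\rho_\la/\omega,\qquad y_t=f_\la\rho_\la/\omega,\qquad y(0,0)=0 .
\]
These equations are compatible, and $y-x$ is periodic in $x$. If $\sigma=1$, then $y$ is real. If $\sigma=-1$, then $\operatorname{Im}y-\theta_\la/\omega$ is constant by Lemma \ref{lem:transport}, so $|\operatorname{Im}y|\les\la^{-1}$. In both cases, with $\tau_\nu(t)=\operatorname{Re}y(t,0)$, we have
\begin{equation}\label{eq:y}
|y(t,x)-x-\tau_\nu(t)|\les_R\la^{-1/2},
\end{equation}
uniformly in $t$, $x$ and $\nu$.

\medskip\noindent
\textbf{Step 3: Fourier coefficients in the new coordinate.}
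For $n\in\Z$, let $F_n(t)=\int_\T e^{-iny}\rho_\vk\,dx$. Since $y_t=f_\la y_x$, integration by parts gives
\[
\frac{dF_n}{dt}=-in\int_\T e^{-iny}\,y_x\,\rho_\vk\,(f_\la-f_\vk)\,dx .
\]
The function $e^{-iny}y_x\rho_\vk$ is bounded in $H^1_\C$, uniformly in $t$ and $\nu$. By \eqref{eq:small}, $F_n(t_\nu)-F_n(0)\to0$.

Let $\tau(\la)$ be a limit point of $\tau_\nu(t_\nu)$ in $\T$. It does not depend on $n$ or $\vk$. By \eqref{eq:y},
\[
\big|e^{-in\tau(\la)}\wh{\rho_\vk(\wt U)}(n)-\wh{\rho_\vk(U)}(n)\big|\le C(n,R)\,\la^{-1/2}.
\]
Let $\la\to\infty$ along a sequence for which $\tau(\la)$ has a limit $\tau$. Then $\rho_\vk(\wt U(\cdot-\tau))=\rho_\vk(U)$ for all $\vk$. Since $U$ and $\wt U$ have the same mean, Lemma \ref{lem:g} (2) gives $\wt U(\cdot-\tau)=U$. This proves \eqref{eq:cauchy}.

\medskip\noindent
\textbf{Step 4: conclusion.}
Letting $\ka'\to\infty$ in \eqref{eq:cauchy} and using \eqref{eq:S}, we see that $[\Phi_\ka(t)u_0]\to[S(t)u_0]$ uniformly on $[-T,T]\times Q$. Apply this to a sequence $Q=\{u_{0,n}\}$ of smooth functions converging in $H^s$. Each $\Phi_\ka$ is jointly continuous on $\R\times(H^s\cap B_R)$, so $[S(t)u_{0,n}]$ is a Cauchy sequence in $C([-T,T];H^s/\T)$. By density, the solution map extends uniquely to a continuous map $H^s\to C([-T,T];H^s/\T)$. Translation invariance and the group law pass to the limit. This proves Theorem \ref{thm:low} (1). \qed

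\subsection{Non-existence}
Suppose that a subsequence of $u_n=S(t)u_{0,n}$, which we do not relabel, converges in $C([0,T];H^{s'})$. All the $u_n(t)$ lie in a precompact subset of $L^2$, by Proposition \ref{prop:iso}. So the convergence holds in $C([0,T];L^2)$.

Since $u_0\notin H^1$, we have $M_n:=\norm{\px u_{0,n}}_{L^2}^2\to\infty$. By the conservation of $\cH_0$ and $\cH_1$ and the Gagliardo--Nirenberg inequality,
\begin{equation}\label{eq:Mn}
\norm{\px u_n(t)}_{L^2}^2=M_n+O(M_n^{1/2}),\qquad\norm{u_n(t)}_{L^4}^4=O(M_n^{1/2}),
\end{equation}
uniformly in $t$. Hence, along a further subsequence, the measures
\[
\mu_n=\Big(\int_0^{1/M_n}(\px u_n)^2\,dt\Big)dx
\]
converge weakly to a probability measure $\mu$ on $\T$.

Fix $\vk$ and $\phi\in C^\infty(\T)$, and write $\rho=\rho_\vk(u_n)$ and $q=q(u_n)$. By \eqref{eq:g1} and \eqref{eq:g2}, we have the pointwise bounds $\rho'=O(1+|u_n|)$ and $\rho''=-2q\rho+O(1+u_n^2)$. Lemma \ref{lem:transport} (2) and \eqref{eq:Mn} now give
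\begin{align*}
-\frac d{dt}\int\phi\rho&=-2\int q\,(\phi'\rho)''+6\int\phi'\rho\,q^2+O(M_n^{1/2})\\
&=10\int\phi'\rho\,q^2+O(M_n^{3/4})=10\sigma\int\phi'\rho\,(\px u_n)^2+O(M_n^{3/4}).
\end{align*}
Integrate this over $[0,1/M_n]$. Because $u_n$ converges in $C([0,T];L^2)$, the functions $\rho_\vk(u_n(t))$ tend to $\rho_\vk(u_0)$ uniformly in $x$ and in $t\in[0,1/M_n]$. We obtain
\[
\int_\T\phi'\,\rho_\vk(u_0)\,d\mu=0\qquad\text{for all }\phi\text{ and }\vk .
\]
As $\vk\to\infty$, $\rho_\vk\to1$ uniformly. Hence $\mu=dx/2\pi$. The last identity then says that every $\rho_\vk(u_0)$ is constant. By Lemma \ref{lem:g} (2), $u_0$ equals each of its translates, so it is constant. This contradicts $u_0\notin H^1$ and proves Theorem \ref{thm:low} (2). \qed

\end{document}
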